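\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\norm}{{\mathcal N}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle_T}
\newcommand{\fh}{\widehat f}

\begin{document}

\title[The modular domain in a weak magnetic field]
{Spectral fluctuations of the modular domain in a weak magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

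The spectrum of the modular domain does not follow random matrix theory,
because exponentially many closed geodesics share each length. A magnetic
field gives these geodesics different phases, and one might expect it to
restore the generic statistics. In this paper we determine what a weak
constant field does to smooth counting functions. Their fluctuations are
those of the field-free spectrum, convolved with a Lorentzian. The number
variance therefore follows neither the arithmetic nor the random matrix law,
but a power law whose exponent varies continuously with the field. The
fluctuations are Gaussian in slowly shrinking windows. In a range of shorter
windows, where the diagonal approximation fails, we find their limiting
distribution as well, and it is in general not Gaussian.

\tableofcontents

\section{Background}

We write eigenvalues on a hyperbolic surface as $1/4+r_j^2$, and count the
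$r_j$ with a smooth weight in a window of width $1/L$ about a random point of
$[T,2T]$. The expected count is of order $T/L$.

\subsection{Number variance}
For a generic chaotic system, the variance of this count is conjectured to be
that of a Gaussian matrix ensemble \cite{BGS,Berry}: the orthogonal one in the
presence of time reversal symmetry, and the unitary one (GUE) otherwise. In
both cases the variance of a smooth count stays bounded. For uncorrelated
(Poisson) levels it has the order $T/L$ of the mean.

\subsection{Fluctuations}
Aurich, Bolte and Steiner \cite{ABS} proposed that the normalized
fluctuations of the counting function are Gaussian for chaotic systems, and
that this distinguishes them from integrable ones. For the square torus the
normalized remainder in Weyl's law is an almost periodic function, with a
non-Gaussian distribution \cite{HB92}.

\subsection{The modular domain}
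Let $\Gamma=PSL(2,\Z)$. Although the geodesic flow on $\Gamma\backslash\HH$
is chaotic, its levels appear to be Poissonian \cite{BGGS,BSS,BLS}. Lower
bounds for the variance on arithmetic surfaces go back to Selberg and to Luo
and Sarnak \cite{LuoSarnak}. Using Peter's theorem on length multiplicities
\cite{Peter}, Rudnick \cite{Rudnick} found the asymptotics of the variance,
which is of size $e^{(1+o(1))\pi L}$, for $\pi L\le(1-\epsilon)\log T$. He also
proved a central limit theorem for $L=o(\log T)$.

At $\pi L=\log T$ the energy average ceases to separate distinct lengths. Li
and Sarnak \cite{LiSarnak} went past this threshold, and Jiang and Lau
\cite{JL} have recently obtained matching upper and lower bounds for the
variance in a logarithmic range. An asymptotic formula past the threshold
depends on the mean square of Kloosterman sums over the moduli, and remains
open.

\subsection{Magnetic fields}
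Bolte \cite{Bolte} raised the question of what a magnetic flux does to the
statistics of an arithmetic surface. He suggested that generic behaviour could
return once the phases of geodesics of equal length are sufficiently mixed.
For \emph{random} surfaces of large genus, GUE variance has been established
\cite{Naud,MM}, as has the transition from the orthogonal to the unitary
ensemble \cite{Moy}.

On the modular domain, a constant field corresponds to automorphic forms of
real weight, and the phase of a geodesic is given by its Rademacher symbol.
Sarnak \cite{Sarnak} and Mozzochi \cite{Mozzochi} determined the distribution
of this symbol over all geodesics of length \emph{up to} a given bound; see
also \cite{BvE}. The spectral statistics depend instead on the phases of the
geodesics of \emph{one} length, to within a power of their number.

\section{Formulation of results}

\subsection{The smooth counting functions}
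Throughout we fix a field strength
$$
0<k\le \frac1{100},\qquad\text{and put}\qquad \delta=\frac1{125}.
$$
Let $\phi(z)=y^{k/2}\eta(z)^{2k}$, where $\eta$ is Dedekind's function. Then
$|\phi|$ is bounded and $\Gamma$-invariant. The magnetic Laplacian
$$
\Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\,\partial_x
$$
acts on the functions $\psi$ for which $\psi/\phi$ is $\Gamma$-invariant and
$|\psi|\in L^2(\Gamma\backslash\HH)$. Its spectrum is discrete; we write it as
$1/4+r_j^2$, $j\ge0$. The ground state is $\phi$, with $r_0=i(1-k)/2$.

Let $f$ be real and even, with $\fh(u)=\int f(x)e(-xu)\,dx$ smooth and
$\sup\{|u|:\fh(u)\ne0\}=1$. Here $e(x)=e^{2\pi ix}$. For
$h_\tau(r)=f(L(r-\tau))+f(L(-r-\tau))$, the centered counting function is
\begin{equation}\label{def F}
F_k(\tau)=\sum_{j\ge0}h_\tau(r_j)-\int_{-\infty}^\infty h_\tau(r)\,d\mu_k(r),
\qquad
d\mu_k=\frac1{12}\,\frac{r\sinh 2\pi r\;dr}{\cosh2\pi r+\cos\pi k}.
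\end{equation}
We denote by $F_0$ the centered counting function of the ordinary Laplacian
on the modular domain, which is $N_{f,L}-\overline{N_{f,L}}$ in the notation of
\cite{Rudnick}. We write $\ave{G}=\frac1T\int_T^{2T}G(\tau)\,d\tau$, and
distributions always refer to $\tau$ uniform in $[T,2T]$. Implied constants
may depend on $k$, $f$ and $\epsilon$.

\subsection{The results}
Let
$$
\mathcal C_k(t)=\frac1\pi\,\frac{k/2}{t^2+(k/2)^2}
$$
be the Lorentzian of half-width $k/2$. Our main result compares the spectra
with and without the field.

\begin{thm}\label{thm:main}
For $L,T\ge1$ and $X=e^{\pi L}$,
$$
\ave{|F_k-\mathcal C_k*F_0|^2}\ll X^{1-2k-\delta}\Big(1+\frac XT\Big).
$$
\end{thm}

The next two theorems show that, for $X$ up to a little beyond $T$, this error
is smaller by a power than the variance itself.

\begin{thm}\label{thm:variance}
Let $L\to\infty$ as $T\to\infty$.

i) If $\limsup\pi L/\log T<1$, then
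$$
\ave{F_k^2}\sim\sigma_{k,L}^2:=
\frac{2\kappa}{\pi L}\int_0^\infty\fh(u)^2e^{(1-2k)\pi Lu}\,du,
$$
where $\kappa=1.328\dots$ is Peter's constant.

ii) If $L=o(\log T)$, then $F_k/\sigma_{k,L}$ converges in distribution to a
standard Gaussian.
\end{thm}

Thus the form factor at geodesic length $\ell$ grows like $e^{(1/2-k)\ell}$.
Without the field it grows like $e^{\ell/2}$, and in the GUE it is linear.

For shorter windows we need some notation. For $r=a/c$ in lowest terms, set
\begin{equation}\label{def b}
b(r)=\frac{S(a,a;c)}{c^2}\prod_{p\mid c}(1-p^{-2})^{-1},
\end{equation}
where $S(a,a;c)$ is the Kloosterman sum. Let $U$ and $\XX(p)$, $p$ prime, be
independent and uniform on the unit circle. Extend $\XX$ multiplicatively to
the positive rationals, and put
$$
Z_k=\Re\Big(U\sum_{r\in\Q,\ r>0}b(r)\,r^{k-1}\,\XX(r)\Big).
$$
The series converges in mean square for $0<k<1/2$, by \eqref{sum C} below.

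\begin{thm}\label{thm:beyond}
Fix $1<\theta\le1+\delta/2$ and let $\pi L=\theta\log T$. As $T\to\infty$,
$$
\frac{\pi L}2\Big(\frac\pi\tau\Big)^{1/2-k}F_k(\tau)\longrightarrow
\fh(1/\theta)\,Z_k
$$
in distribution, and the mean square of the left side tends to
$\frac12\fh(1/\theta)^2\sum_{r>0}b(r)^2r^{2k-2}$. The variable $Z_k$ is not
Gaussian, except possibly for a countable set of $k$ which can accumulate only
at $0$.
\end{thm}

These results concern weak non-zero fields and smooth windows. They do not
prove the Poisson conjecture for $k=0$, and they give no upper bound for sharp
windows.

\medskip
\noindent{\bf Plan of the paper:}
Section~\ref{sec:group} introduces the amplitudes $\beta(n)$ and $\beta_k(n)$
of the geodesics of trace $n$, without and with the field. The core of the
paper is Theorem~\ref{thm:amplitude}, which says that $\beta_k(n)$ is close to
$n^{-k}\beta(n)$ in mean square. To prove it we average over Hecke
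correspondences before applying the Cauchy--Schwarz inequality, a device
familiar from equidistribution problems (see \cite{Venkatesh}). This leads to
twisted Laplacians on $\Gamma_0(pq)\backslash\HH$, whose lowest eigenvalue we
locate in section~\ref{sec:twisted}. Its value shows that the inequality is
asymptotically an equality, and in section~\ref{sec:length} we deduce
Theorem~\ref{thm:amplitude} from this. Theorem~\ref{thm:main} is proved in
section~\ref{sec:expansion}, Theorem~\ref{thm:variance} in
section~\ref{sec:moments} and Theorem~\ref{thm:beyond} in
section~\ref{sec:beyond}.

\section{The modular group}\label{sec:group}

\subsection{Conjugacy classes}
A hyperbolic element $\gamma$ with $|\tr\gamma|=n$ has norm
$\norm(\gamma)=\norm(n)=\big(\frac{n+\sqrt{n^2-4}}2\big)^2$. Let
$\Lambda\subset\Gamma$ have finite index, and let $a$ be a class function on
its hyperbolic elements. For $n>2$ put
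$$
[a]_\Lambda(n)=\frac12\sum_{\{\gamma\}:\,|\tr\gamma|=n}
a(\gamma)\frac{\log\norm(\gamma_0)}{\sqrt{n^2-4}} .
$$
The sum is over conjugacy classes of $\Lambda$, and $\gamma_0$ is the
primitive element of $\Lambda$ of which $\gamma$ is a power. We omit the
subscript when $\Lambda=\Gamma$.

Let $\Ind_\Lambda a(\gamma)=\sum a(x\gamma x^{-1})$, summed over those
$x\in\Lambda\backslash\Gamma$ with $x\gamma x^{-1}\in\Lambda$. Then
\begin{equation}\label{induction}
[\Ind_\Lambda a]=[a]_\Lambda .
\end{equation}
Indeed, $2\sqrt{n^2-4}\,[a]_\Lambda(n)$ is the integral of $a$, with respect to
arc length, over the points of the unit tangent bundle of
$\Lambda\backslash\HH$ fixed by the geodesic flow at time $\log\norm(n)$. Summing
first over the fibres of the covering map gives \eqref{induction}.

\subsection{The magnetic amplitude}
The Rademacher symbol $\Psi$ is an integer valued class function on $\Gamma$
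with $\Psi(\gamma^{-1})=-\Psi(\gamma)$. Put
$\chi(\gamma)=e(k\Psi(\gamma)/12)$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a+d>2$,
the transformation law of $\log\eta$ \cite{RG} reads
\begin{equation}\label{eta}
\phi(\gamma z)=\chi(\gamma)\,e^{ik\arg(cz+d)}\,\phi(z).
\end{equation}
For the remaining $\gamma$ the same holds with another constant of modulus one
in place of $\chi(\gamma)$. The two amplitudes are
$$
\beta(n)=[1](n),\qquad \beta_k(n)=[\chi](n).
$$
Both are real, $|\beta_k|\le\beta$, and $0<\beta(n)\ll\log^2n$ by
\cite[\S3.2]{Rudnick}.

Let $g\in C_c^\infty(\R)$ be even and $h(r)=\int g(u)e^{iru}du$. The Selberg
trace formula in weight $k$ (\cite[Chapter 9]{Hejhal}; see
\cite{Sarnak,Mozzochi} for this multiplier) gives
\begin{equation}\label{trace formula}
\sum_{j\ge0}h(r_j)=\int h\,d\mu_k+2\sum_{n>2}\beta_k(n)\,g(\log\norm(n))
+O(\sup|g|).
\end{equation}
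The error stands for the elliptic and parabolic terms. For $0<k<1$ these
consist of a multiple of $g(0)$ and integrals of $g$ against fixed integrable
functions.

\subsection{The Fourier expansion of $\beta(n)$}
The coefficients \eqref{def b} were found in \cite{BLS}, and Peter
\cite{Peter} proved that $\beta$ is almost periodic with mean square $\kappa$.
We need these facts with a power saving. We get it from a zero density
estimate, much as in \cite{SY}. Let $d(c)$ be the divisor function.

\begin{lem}\label{lem:fourier}
For $V\ge2$ there is an absolutely convergent series
$\beta^V(n)=\sum_{r\in\Q/\Z}b_V(r)e(-rn)$ such that, for $r$ of denominator $c$
and any fixed $A\geq 0$,
\begin{equation}\label{bV}
b_V(r)-b(r)\ll\frac{d(c)}{c^{3/2}}\Big(\frac cV\Big)^{1/4},\qquad
b_V(r)\ll\frac{d(c)}{c^{3/2}}\Big(1+\frac cV\Big)^{-A},
\end{equation}
and such that for $X\ge V$
\begin{equation}\label{approx}
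\sum_{2<n\le X}|\beta(n)-\beta^V(n)|^2\ll X^{1+\epsilon}V^{-1/6}.
\end{equation}
Moreover
\begin{equation}\label{peter}
\sum_{2<n\le X}\beta(n)^2=\kappa X+O(X^{49/50}).
\end{equation}
\end{lem}

\begin{proof}
Let $\rho_q(n)$ be the number of $y\bmod q$ with $y^2-ny+1\equiv0$. Write
$n^2-4=Dl^2$ with $D$ a fundamental discriminant. By
\cite[Proposition 3]{Zagier},
$$
\mathcal L_n(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(n)}{q^s}
=L(s,\chi_D)\sum_{v\mid l}\frac{\mu(v)\chi_D(v)}{v^s}\,\sigma_{1-2s}(l/v).
$$
The class number formula gives $\beta(n)=\mathcal L_n(1)$, see
\cite[\S3.2]{Rudnick}. Define
$$
\beta^V(n)=\frac1{2\pi i}\int_{(2)}\mathcal L_n(1+w)\,\Gamma(w)V^w\,dw .
$$

The coefficient of $e(-an/c)$ in the periodic function $\rho_q(n)$ is
$\frac{\varphi(q)}{q\varphi(c)}S(a,a;c)$ if $c\mid q$, and zero otherwise. Summing
over $q$ gives
$$
b_V\Big(\frac ac\Big)=\frac{S(a,a;c)}{c^2}\,\frac1{2\pi i}\int_{(2)}
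\frac{\zeta(2+2w)}{\zeta(2+w)}\prod_{p\mid c}(1-p^{-2-w})^{-1}
\Big(\frac Vc\Big)^w\Gamma(w)\,dw .
$$
Move the contour to $\Re w=-1/4$, or far to the right, and use Weil's bound
$|S(a,a;c)|\le d(c)\sqrt c$. This gives \eqref{bV}.

Call $n\le X$ bad if $L(s,\chi_D)$ has a zero with $\Re s\ge9/10$ and
$|\Im s|\le\log^3X$. By \cite[Theorem 3]{HB95}, the $L$-functions of the real
primitive characters of conductor at most $Q$ have in all
$$
\ll (QH)^\epsilon\, Q^{3(1-\sigma)/(2-\sigma)}H^{(3-2\sigma)/(2-\sigma)}
$$
zeros with $\Re s\ge\sigma$, $|\Im s|\le H$. Here $D\le X^2$, and each $D$ comes
from $O(\log X)$ values of $n$. So there are $O(X^{6/11+\epsilon})$ bad $n$. For
these, the line $\Re w=1/\log X$ gives $\beta^V(n)\ll X^\epsilon$.

For the other $n$, the Borel--Carath\'eodory and three circles theorems give
$\mathcal L_n(s)\ll X^\epsilon$ for $\Re s\ge0.91$, $|\Im s|\le\log^2X$. Moving
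to $\Re w=-0.09$ gives $\beta^V(n)-\beta(n)\ll X^\epsilon V^{-0.09}$. This proves
\eqref{approx}.

Finally take $V=X^{1/4}$. Distinct elements of $\Q/\Z$ with denominators $c,c'$
are at least $1/cc'$ apart, so \eqref{bV} gives
$$
\sum_{2<n\le X}|\beta^V(n)|^2=X\sum_{\Q/\Z}|b_V(r)|^2+O(V^{3+\epsilon}),\qquad
\sum_{\Q/\Z}|b_V(r)-b(r)|^2\ll V^{-1/2}.
$$
With \eqref{approx} this yields \eqref{peter} with the constant
$\sum_{\Q/\Z}b(r)^2$, which equals $\kappa$ by Peter's theorem.
\end{proof}

\section{Twisted Laplacians}\label{sec:twisted}

We use two bounds of Kim and Sarnak \cite{KS}. First, on the functions of mean
zero on any $\Gamma_0(M)\backslash\HH$, the Laplacian is at least
$\lambda_*=975/4096$. Second, let $G=PSL(2,\R)$, let $g_p\in G$ be the map
$z\mapsto pz$, and let
$$
T_p\Xi(g)=\frac1{p+1}\sum_{x\in\Gamma_0(p)\backslash\Gamma}\Xi(g_pxg)
$$
be the Hecke operator. On the functions of mean zero in
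$L^2(\Gamma\backslash G)$ it has norm at most $2p^{-25/64}$ (cf.\ \cite{COU}).

\subsection{There is at most one small eigenvalue}
The following argument adapts Hersch's balancing trick \cite{Hersch}.

\begin{lem}\label{lem:one}
Let $\nabla$ be a unitary connection on a Hermitian line bundle over the
orbifold $\Gamma_0(M)\backslash\HH$. The spectrum of $\nabla^*\nabla$ below
$\lambda_*/4$ consists of at most one simple eigenvalue.
\end{lem}

\begin{proof}
Otherwise there is a two-dimensional space of sections whose non-zero elements
satisfy $\|\nabla\psi\|^2<\frac14\lambda_*\|\psi\|^2$. In a unitary frame, a
basis of this space is a $\C^2$-valued function $\mathbf u$, defined up to a
phase. The function $A\mapsto\int|A\mathbf u|$ is a norm on $2\times2$ matrices,
so it attains a minimum on $SL(2,\C)$. After a change of basis, the minimum is
at the identity.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
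$$
\mathbf h=\big(\mathbf u^*\sigma_j\mathbf u/|\mathbf u|\big)_{j=1,2,3},
$$
with $\mathbf h=0$ where $\mathbf u=0$. This is an $\R^3$-valued function on
$\Gamma_0(M)\backslash\HH$ with $|\mathbf h|=|\mathbf u|$. Differentiating
$\int|e^{t\sigma_j}\mathbf u|$ at $t=0$ shows that $\mathbf h$ has mean zero. The
map $\mathbf u\mapsto\mathbf h$ is the cone over the Hopf map. It is
$2$-Lipschitz and ignores phases, so $|d\mathbf h|\le2|\nabla\mathbf u|$. Hence
$$
\lambda_*\int|\mathbf u|^2\le\int|d\mathbf h|^2\le4\int|\nabla\mathbf u|^2
<\lambda_*\int|\mathbf u|^2,
$$
a contradiction.
\end{proof}

For $\nabla=d-\frac{ik}2\frac{dx}y$ we have $\nabla^*\nabla=\Delta_k+k^2/4$. Since
$\lambda_*/4-k^2/4>15/256=\frac{15}{16}\cdot\frac1{16}$, it follows that
\begin{equation}\label{gap}
|\Im r_j|\le7/16\qquad(j\ge1).
\end{equation}
Next let $\omega$ be a unitary character of $\Gamma_0(M)$, and let
$\Delta_\omega$ be the non-negative Laplacian on functions with
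$\psi(\gamma z)=\omega(\gamma)\psi(z)$. If $\Delta_\omega$ has spectrum below
$15/256$, this is one simple eigenvalue $s(1-s)$ with $15/16<s\le1$, and we put
$s(\omega)=s$. Otherwise we put $s(\omega)=15/16$.

\subsection{Sums over closed geodesics}
We need a bound that is uniform in $M$ and $\omega$. To avoid scattering
matrices, we work directly with the automorphic kernel.

\begin{lem}\label{lem:geodesic}
Let $W\ge0$ be a fixed smooth function supported in $[1/2,3]$. Let $\omega$ be a
unitary character of $\Lambda=\Gamma_0(M)$, and let $D=[\Gamma:\Lambda]$. For
$X\ge10$,
\begin{multline*}
\Re\sum_{n>2}[\omega]_\Lambda(n)\,W\Big(\frac{\norm(n)^{1/2}}X\Big)\\
\le\frac12\int_0^\infty W\Big(\frac{e^{u/2}}X\Big)e^{(s(\omega)-1/2)u}\,du
+O_W(DX^{7/8}\log X).
\end{multline*}
\end{lem}

\begin{proof}
Let $g(u)=W(e^{|u|/2}/X)$. Its transform satisfies
\begin{equation}\label{h bound}
h(r)\ll X^{7/8}(1+|r|)^{-4}\qquad(|\Im r|\le7/16).
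\end{equation}
Put $v(z,w)=|z-w|^2/(4\Im z\Im w)$. The point pair invariant attached to $h$ is
\cite[\S1.8]{Iwaniec}
$$
\mathcal K(v)=-\frac1\pi\int_v^\infty\frac{q'(t)\,dt}{\sqrt{t-v}},\qquad
q(\sinh^2\tfrac u2)=\tfrac12g(u).
$$
Thus $\mathcal K\ll1/X$, and $\mathcal K(v)=0$ for $v>3X^2$.

Let $\varrho$ be the $D$-dimensional representation of $\Gamma$ induced from
$\omega$, and regard $\Delta_\omega$ as acting on $\varrho$-equivariant
functions. Let $\mathcal F$ be the part $y\le4X$ of the standard fundamental
domain of $\Gamma$. We evaluate in two ways
$$
\mathcal T=\tr\big(\mathbf 1_{\mathcal F}\,h(\Delta_\omega)\,\mathbf 1_{\mathcal F}\big)
=\int_{\mathcal F}\sum_{\gamma\in\Gamma}\tr\varrho(\gamma)\,
\mathcal K(v(z,\gamma z))\,\frac{dx\,dy}{y^2},
$$
where $h(\Delta_\omega)$ acts by $h(r)$ at the point $1/4+r^2$ of the spectrum.

\emph{The spectral side.} Write $s=s(\omega)$. The small eigenvalue, if there is
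one, contributes at most the non-negative number
$$
h(i(s-\tfrac12))=\int_0^\infty g(u)e^{(s-1/2)u}\,du+O(1).
$$
By \eqref{h bound}, the rest of $h(\Delta_\omega)$ has the form $RBR$, with
$R=(\Delta_\omega+2)^{-1}$ and $\|B\|\ll X^{7/8}$. It therefore contributes
$O(X^{7/8}\|\mathbf 1_{\mathcal F}R\|_{HS}^2)$. On $\HH$, the kernel of
$(\Delta+2)^{-2}$ at distance $\ell$ is $O(e^{-3\ell/2})$. A point
$z\in\mathcal F$ is moved at most $\ell$ by $O(ye^\ell)$ elements of $\Gamma$. Hence
$$
\|\mathbf 1_{\mathcal F}R\|_{HS}^2\ll D\int_{\mathcal F}y\,\frac{dx\,dy}{y^2}
\ll D\log X .
$$

\emph{The geometric side.} If $y>4X$ and $\gamma$ does not fix $\infty$, then
$\Im\gamma z\le1/y$ and $v(z,\gamma z)>3X^2$. So the truncation does not affect
the hyperbolic elements. By the usual unfolding and \eqref{induction}, they
contribute $2\sum_n[\omega]_\Lambda(n)g(\log\norm(n))$.

The identity contributes $O(D/X)$. Each of the three elliptic classes
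contributes $O(D)$, since for elliptic $\gamma$ the set $v(z,\gamma z)\le3X^2$
has area $O(X)$. All translates of $\mathcal F$ lie in $y\le4X$, so the
parabolic elements contribute at most
$$
D\int_0^{4X}\sum_{j\ne0}\Big|\mathcal K\Big(\frac{j^2}{4y^2}\Big)\Big|\frac{dy}{y^2}
\ll D\int_{1/(4X)}^{4X}\frac{dy}y\ll D\log X .
$$
Comparing the two sides proves the lemma.
\end{proof}

\subsection{The ground state on a Hecke correspondence}
For $\gamma\in\Gamma_0(p)$ put $\gamma^{(p)}=g_p\gamma g_p^{-1}\in\Gamma$. For
distinct primes $p,q$ consider
$$
\Phi(z)=\phi(pz)\,\overline{\phi(qz)} .
$$
The factors $e^{ik\arg(cz+d)}$ of \eqref{eta} cancel in $\Phi$. So $\Phi$
transforms under $\Gamma_0(pq)$ by a unitary character $\omega_{p,q}$, and for
hyperbolic $\gamma$
\begin{equation}\label{omega}
\omega_{p,q}(\gamma)=\chi(\gamma^{(p)})\,\overline{\chi(\gamma^{(q)})}.
\end{equation}

The tensor product of the representation generated by $\phi$ with its conjugate
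contains the complementary series with parameter $1-k$ (compare \cite{Repka}).
Since Hecke correspondences equidistribute in the product, one expects to see
this parameter on $\Gamma_0(pq)\backslash\HH$.

\begin{prop}\label{prop:ground}
For large $P$ and distinct primes $p,q\in[P,2P]$,
$$
s(\omega_{p,q})=1-k+O\Big(\frac{P^{-1/5}}{\log P}\Big).
$$
\end{prop}

\begin{proof}
In this proof all quotients carry their invariant probability measures. Let
$M_t$ be the operator of averaging over hyperbolic circles of radius $t$. We
compute $(M_t\Phi,\Phi)$ in two ways.

For $g\in G$ put $z=g(i)$, $w=g(e^ti)$ and
$$
\Xi_t(g)=\phi(w)\,\overline{\phi(z)}\,H(w,z),\qquad
H(w,z)=\Big(\frac{w-\bar z}{i|w-\bar z|}\Big)^k,
$$
with the principal branch. We have
$\gamma w-\overline{\gamma z}=(w-\bar z)/\big((cw+d)\overline{(cz+d)}\big)$, so
$\Xi_t$ is a function on $\Gamma\backslash G$. It is bounded uniformly in $t$.

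On the circle of radius $t$ about $z=x+iy$ we have
$4y\Im w=|w-\bar z|^2\cosh^{-2}(t/2)$. Hence on this circle
$$
\phi(w)H(w,z)=\big(4y\cosh^2\tfrac t2\big)^{-k/2}\,
\eta(w)^{2k}\Big(\frac{w-\bar z}i\Big)^k .
$$
The right side is holomorphic in $w$, so its mean over the circle is its value
at $w=z$, namely $\phi(z)\cosh^{-k}(t/2)$. Thus
$$
\int_{\Gamma\backslash G}\Xi_t=\|\phi\|^2\cosh^{-k}(t/2).
$$

Since $H$ is invariant under dilations,
$\Phi(w)\overline{\Phi(z)}=\Xi_t(g_pg)\overline{\Xi_t(g_qg)}$. Also
$\Gamma_0(pq)\backslash\Gamma$ is the product of $\Gamma_0(p)\backslash\Gamma$ and
$\Gamma_0(q)\backslash\Gamma$. Therefore, uniformly in $t$,
\begin{equation}\label{first way}
(M_t\Phi,\Phi)=(T_p\Xi_t,T_q\Xi_t)=\|\phi\|^4\cosh^{-2k}(t/2)+O(P^{-1/2}).
\end{equation}

On the other hand, at the point $s(1-s)$ of the spectrum, $M_t$ acts by the
Legendre function $P_{s-1}(\cosh t)$. This is $O(e^{-t/16})$ when
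$s(1-s)\ge15/256$. For $15/16<s\le1$ it equals $c(s)e^{(s-1)t}+O(e^{-t/16})$, with
$c(s)>0$. Comparing with \eqref{first way}, and writing $s=s(\omega_{p,q})$, we
get
$$
\alpha\,e^{(s-1)t}=4^k\|\phi\|^4e^{-kt}+O(e^{-t/16}+P^{-1/2})
$$
for some $\alpha\ge0$ independent of $t$. (Here $\alpha=0$ if there is no small
eigenvalue.) At $t=4\log P$ and at $t=8\log P$, the right side is
$4^k\|\phi\|^4e^{-kt}(1+O(P^{-1/5}))$, because $4(\frac1{16}-k)>\frac15$. So
$\alpha>0$, and dividing one equation by the other gives
$P^{4(s-1+k)}=1+O(P^{-1/5})$.
\end{proof}

\section{The length spectrum in a magnetic field}\label{sec:length}

\begin{thm}\label{thm:amplitude}
We have
$$
\sum_{2<n\le X}\big|\beta_k(n)-\norm(n)^{-k/2}\beta(n)\big|^2\ll X^{1-2k-\delta}.
$$
\end{thm}

\subsection{A reduction}
Fix $W$ as in Lemma~\ref{lem:geodesic}, with $W\ge1$ on $[1,2]$, and let $X$ be
large. On functions of $n$ we use the inner product
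$$
(a_1,a_2)=\sum_{n>2}W\Big(\frac{\norm(n)^{1/2}}X\Big)\beta(n)\,
a_1(n)\overline{a_2(n)} .
$$
Put $B=\beta_k/\beta$, so that $|B|\le1$. Also put $m(n)=\norm(n)^{-k/2}$ and
$$
I=\frac12\int_0^\infty W\Big(\frac{e^{u/2}}X\Big)e^{(1/2-k)u}\,du\asymp X^{1-2k}.
$$
We will show that
\begin{align}
\|m\|^2&\le I+O(X^{7/8}\log X),\label{mm}\\
(B,m)&=I+O(X^{7/8}),\label{Bm}\\
\|B\|^2&\le I\,\big(1+O(X^{-1/120})\big).\label{BB}
\end{align}
Together these give $\|B-m\|^2\ll X^{1-2k-1/120}$. Since
$\beta(n)\ll\log^2n$, the theorem follows by summing over dyadic ranges.

The bound \eqref{mm} is Lemma~\ref{lem:geodesic} for $M=1$, $\omega=1$ and the
weight $x^{-2k}W(x)$.

For \eqref{Bm}, apply \eqref{trace formula} to
$g(u)=W(e^{|u|/2}/X)e^{-k|u|/2}$. The hyperbolic term is $2(B,m)$, and
$h(r_0)=2I+O(1)$. The bound \eqref{h bound} holds for this $h$ too. By
\eqref{gap} and Weyl's law, all the other terms are therefore $O(X^{7/8})$.

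It remains to prove \eqref{BB}.

\subsection{Averaging over Hecke correspondences}
Let $P=X^{1/24}$. The letters $p,q$ run over the $J\asymp P/\log P$ primes in
$[P,2P]$. Define class functions on the hyperbolic elements of $\Gamma$ by
$$
\nu_p=\Ind_{\Gamma_0(p)}1,\qquad
A_p=\Ind_{\Gamma_0(p)}\big(\gamma\mapsto\chi(\gamma^{(p)})\big),\qquad
A=\frac1J\sum_pA_p .
$$
Conjugation by $g_p$ carries $\Gamma_0(p)$ to the group $\Gamma^0(p)$, which is
conjugate to $\Gamma_0(p)$ inside $\Gamma$. Two applications of
\eqref{induction} give
\begin{equation}\label{hecke identity}
[A_p]=[\chi]_{\Gamma^0(p)}=[\chi\,\nu_p].
\end{equation}

\begin{lem}\label{lem:BC}
The function $C=[A]/\beta$ satisfies $\|B-C\|^2\ll X^{1+\epsilon}/P$.
\end{lem}

\begin{proof}
The number $\nu_p(\gamma)$ counts the eigenlines of $\gamma$ modulo $p$. If
$\gamma$ has trace $n$, it equals $1+\big(\frac{n^2-4}p\big)$, unless
$\gamma\equiv\pm1\bmod p$. In that case $\nu_p(\gamma)=p+1$, and $\det\gamma=1$
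forces $n\equiv\pm2\bmod p^2$.

There are $O(X/P)$ integers $n\le4X$ with $n\equiv\pm2\bmod p^2$ for some $p$.
For each such $n>2$ this happens for $O(1)$ primes $p$, so
$C(n)\ll\log X$ by \eqref{hecke identity}. For all other $n$,
\eqref{hecke identity} gives
$$
C(n)-B(n)=\frac{B(n)}J\sum_p\Big(\frac{n^2-4}p\Big).
$$
For $p\ne q$, the sum of $\big(\frac{n^2-4}{pq}\big)$ over a period is
$(-1)^2=1$. Hence
$$
\sum_{n\le4X}\Big|\frac1J\sum_p\Big(\frac{n^2-4}p\Big)\Big|^2
\ll\frac XJ+\frac X{P^2}+P^2\ll\frac{X^{1+\epsilon}}P . \qedhere
$$
\end{proof}

\subsection{The mean square}
Applying Cauchy--Schwarz to the classes of trace $n$ gives
$\beta|C|^2\le[\,|A|^2\,]$. Thus
$$
\|C\|^2\le\frac1{J^2}\sum_{p,q}\Sigma_{p,q},\qquad
\Sigma_{p,q}=\Re\sum_{n>2}W\Big(\frac{\norm(n)^{1/2}}X\Big)[A_p\overline{A_q}](n).
$$

For $p=q$ we use $|A_p|\le\nu_p$. This is at most $2$, except for $O(X/p^2)$
traces, for which it is at most $p+1$. So $\Sigma_{p,p}\ll X\log^2X$.

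For $p\ne q$, the product structure of $\Gamma_0(pq)\backslash\Gamma$ and
\eqref{omega} show that $A_p\overline{A_q}=\Ind_{\Gamma_0(pq)}\omega_{p,q}$. We
apply \eqref{induction}, Lemma~\ref{lem:geodesic} and
Proposition~\ref{prop:ground}. Since $u\ll\log P$ in the integral of
Lemma~\ref{lem:geodesic}, we get
$$
\Sigma_{p,q}\le I\,\big(1+O(P^{-1/5})\big)+O(P^2X^{7/8}\log X).
$$

As $X/P=P^2X^{7/8}=X^{23/24}$, it follows that
$$
\|C\|^2\le I\,\big(1+O(X^{-1/120})\big)+O(X^{23/24+\epsilon}).
$$
By Lemma~\ref{lem:BC},
$\|B\|\le I^{1/2}\big(1+O(X^{-1/120}+X^{k-1/48+\epsilon})\big)$. Since
$\frac1{48}-k>\frac1{120}$, this proves \eqref{BB}, and with it
Theorem~\ref{thm:amplitude}. \qed

\section{An expansion for $F_k$}\label{sec:expansion}

From now on $X=e^{\pi L}$. For a real sequence $a(n)$ put
$$
S[a](\tau)=\frac2{\pi L}\sum_{n>2}a(n)\,
\fh\Big(\frac{\log\norm(n)}{2\pi L}\Big)\cos\big(\tau\log\norm(n)\big).
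$$
Only $n\le X+1$ occur. The function $h_\tau$ corresponds to
$g(u)=\frac1{\pi L}\fh(\frac u{2\pi L})\cos\tau u$, so \eqref{trace formula}
gives
$$
F_k=S[\beta_k]+O(1).
$$
The trace formula in weight zero gives in the same way $F_0=S[\beta]+O(1)$,
uniformly for real $\tau$ \cite[\S5.2]{Rudnick}. Convolution with
$\mathcal C_k$ multiplies $\cos\tau u$ by $e^{-k|u|/2}$. Recalling that
$m(n)=\norm(n)^{-k/2}$, we find
$$
\mathcal C_k*F_0=S[m\beta]+O(1).
$$

The frequency $\pm\log\norm(n)$ is at distance $\gg1/n$ from all the others. The
mean value theorem of Montgomery and Vaughan \cite{MV} therefore gives
\begin{equation}\label{MV}
\ave{S[a]^2}=\frac2{(\pi L)^2}\sum_{n>2}a(n)^2\,
\fh\Big(\frac{\log\norm(n)}{2\pi L}\Big)^2\Big(1+O\Big(\frac nT\Big)\Big).
\end{equation}
Taking $a=\beta_k-m\beta$ and using Theorem~\ref{thm:amplitude}, we obtain
\begin{equation}\label{reduction}
\ave{|F_k-S[m\beta]|^2}\ll X^{1-2k-\delta}\Big(1+\frac XT\Big).
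\end{equation}
This proves Theorem~\ref{thm:main}. \qed

\section{The variance and higher moments}\label{sec:moments}

\subsection{The variance}
Since the support of $\fh$ reaches $1$, we have
$\sigma_{k,L}^2\gg X^{1-2k-\epsilon}$. For $X\le T$ the right side of
\eqref{reduction} is thus $o(\sigma_{k,L}^2)$, and it suffices to prove
Theorem~\ref{thm:variance} for $S[m\beta]$.

Partial summation from \eqref{peter}, with the substitution
$n=2\cosh(\pi Lu)$, gives
\begin{multline*}
\sum_{n>2}\frac{\beta(n)^2}{\norm(n)^k}\,
\fh\Big(\frac{\log\norm(n)}{2\pi L}\Big)^2\\
=\kappa\pi L\int_0^\infty\fh(u)^2e^{(1-2k)\pi Lu}\,du+O(X^{49/50-2k}).
\end{multline*}
Inserting this in \eqref{MV} proves part i).

\subsection{Higher moments}
Here we follow \cite{Rudnick}, and use two facts from \S4 of that paper. The
fundamental units $\varepsilon_E$ of distinct real quadratic fields $E$ are
multiplicatively independent. And a non-zero sum of $K$ terms
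$\pm\log\norm(n_j)$, with $n_j\le X+1$, has absolute value $\gg X^{-O_K(1)}$.

Each $\norm(n)$ is a positive power of a unique $\varepsilon_E$. Let $S^\sharp$
be obtained from $S[m\beta]$ by replacing the angles $\tau\log\varepsilon_E$
with independent uniform ones. Expand the $K$-th power of $S[m\beta]$ into
exponentials. By the first fact, the terms of frequency zero add up to
$\E(S^\sharp)^K$. By the second, the other terms have total average
$O(X^{O_K(1)}/T)$. This tends to zero when $L=o(\log T)$.

Grouped by fields, $S^\sharp$ is a sum of independent centered variables. Each
field accounts for $O(L)$ values of $n$, so each of these variables is
$O(L^2)$. Their total variance is asymptotic to $\sigma_{k,L}^2$, which grows
exponentially in $L$. Hence all moments of $S^\sharp/\sigma_{k,L}$ tend to the
Gaussian ones. The same then holds for $S[m\beta]/\sigma_{k,L}$, which proves
part ii). \qed

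\section{Beyond the diagonal}\label{sec:beyond}

Let $X=T^\theta$ with $1<\theta\le1+\delta/2$. We call a function of $\tau$
\emph{negligible} if its mean square on $[T,2T]$ is $O(T^{1-2k-c})$ for some
$c>0$. Since $\theta(2-2k-\delta)<2-2k$, the difference $F_k-S[m\beta]$ is
negligible by \eqref{reduction}.

\subsection{The dual sum}
Let $\xi$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Put
$$
V=T^{1/3},\qquad G(x)=\fh\Big(\frac{\log x}{\pi L}\Big)\,\xi\Big(\frac x{T^{0.99}}\Big).
$$
We claim that, up to a negligible error, $\frac{\pi L}2S[m\beta]$ is the real
part of
$$
\mathcal D(\tau)=\sum_n\beta^V(n)\,G(n)\,n^{-k+2i\tau}.
$$
The part removed by $\xi$ is negligible by \eqref{MV}. In what remains,
replacing $\log\norm(n)$ by $2\log n$ changes the $n$-th term by
$O(T^{1+\epsilon}/n^2)$, and so changes the sum by $O(T^{0.01+\epsilon})$. Finally,
by \eqref{approx} and the mean value theorem, replacing $\beta$ by $\beta^V$
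costs
$$
\ll\frac XT\,X^{1+\epsilon}V^{-1/6}\,T^{-1.98k}\ll T^{1-2k-1/25}
$$
in mean square. This proves the claim.

By Poisson summation,
$$
\mathcal D(\tau)=\sum_{r\in\Q}b_V(r)\int_0^\infty G(x)\,x^{-k+2i\tau}e(-rx)\,dx .
$$
Split $G$ smoothly into $O(\log T)$ pieces $G_M$ supported in $[M,2M]$, with
$G_M^{(j)}\ll_j M^{-j}$. If $r\notin[T/10M,10T/M]$, integration by parts bounds
the integral by $O_A(M(T+|r|M)^{-A})$, and these $r$ contribute $O(1/T)$ in
all. For the remaining $r$, the stationary point is $x=\tau/\pi r$, and the
integral equals
$$
\Big(\frac\tau\pi\Big)^{1/2-k}e^{i\vartheta(\tau)}\,r^{k-1-2i\tau}\,
G_M\Big(\frac\tau{\pi r}\Big)+O(MT^{-3/2}),
$$
where
$$
\vartheta(\tau)=2\tau\log\frac\tau{\pi e}-\frac\pi4 .
$$
By \eqref{bV}, the sum of $|b_V(r)|$ over these $r$ is
$O(V^{1/2+\epsilon}T/M)$, so the errors add up to $O(1)$. Also by \eqref{bV}, we
may drop the denominators exceeding $T^{2/5}$. Thus
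\begin{equation}\label{dual}
\mathcal D(\tau)=\Big(\frac\tau\pi\Big)^{1/2-k}e^{i\vartheta(\tau)}
\sum_{\substack{r=a/c>0\\ c\le T^{2/5}}}\alpha_r(\tau)\,r^{-2i\tau}+O(1),
\end{equation}
with $\alpha_r(\tau)=b_V(r)\,r^{k-1}G(\tau/\pi r)$.

\subsection{The limiting distribution}
On $[T,2T]$ we have $|\alpha_r|+T|\alpha_r'|\ll C_r:=d(c)c^{-3/2}r^{k-1}$, and
\begin{equation}\label{sum C}
\sum_{r>0}C_r^2\le\sum_{a\ge1}a^{2k-2}\sum_{c\ge1}\frac{d(c)^2}{c^{1+2k}}<\infty .
\end{equation}
This is where the field helps: the sum over $c$ diverges at $k=0$.

Only $r\le T^{0.01}$ occur in \eqref{dual}. Hence $a\le T^{0.41}$, and the numbers
$\log r$ are spaced by $\gg T^{-0.81}$. For any set $\mathcal R$ of these $r$, one
integration by parts in the off-diagonal terms gives
$$
\ave{\Big|\sum_{r\in\mathcal R}\alpha_r(\tau)r^{-2i\tau}\Big|^2}
\ll\sum_{r\in\mathcal R}C_r^2+\frac1T\sum_{r\ne r'\in\mathcal R}
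\frac{C_rC_{r'}}{|\log(r/r')|}\ll\sum_{r\in\mathcal R}C_r^2 .
$$
So, with an arbitrarily small error in mean square, uniformly in $T$, the sum
in \eqref{dual} may be restricted to a fixed finite set of $r$.

For fixed $r$ we have $\alpha_r(\tau)\to\fh(1/\theta)\,b(r)r^{k-1}$ uniformly on
$[T,2T]$, by \eqref{bV}. Moreover, for $j\in\Z$ and rational $r>0$ with
$(j,r)\ne(0,1)$, the first derivative test gives
$$
\ave{e^{ij\vartheta(\tau)}r^{-2i\tau}}\to0 .
$$
By Weyl's criterion, $e^{i\vartheta(\tau)}$ and any finite number of the
$p^{-2i\tau}$ converge jointly in distribution to $U$ and the $\XX(p)$. This
proves the convergence in distribution and the convergence of the mean square
in Theorem~\ref{thm:beyond}.

\subsection{The fourth moment}
In this subsection $k$ ranges over $(0,1/2)$. Let
$\ZZ=\sum_rb(r)r^{k-1}\XX(r)$. If $Z_k=\Re(U\ZZ)$ is Gaussian, then
$$
Q(k):=\E|\ZZ|^4-2\big(\E|\ZZ|^2\big)^2
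$$
vanishes. It suffices to show that $Q$ is real analytic and not identically
zero. For $y\ge1$ put
$$
\zeta_y=\prod_{p>y}\Big(1-\frac{\XX(p)}{p^{1-k}}\Big)^{-1},\qquad
\mathcal E_y=\prod_{p>y}\Big(1-\frac{\overline{\XX(p)}}{p^{1/2+k}}\Big)^{-2}.
$$
As series in the $\XX(r)$, these have non-negative coefficients. We use
repeatedly that the fourth moment of such a series does not decrease when its
coefficients are replaced by majorants.

By Weil's bound, $|b(r)|r^{k-1}\le2a^{k-1}d(c)c^{-1/2-k}$, so $2\zeta_1\mathcal E_1$
majorizes $\ZZ$. Its fourth moment is a convergent Euler product. Hence the
series
$$
\E|\ZZ|^4=\sum_{r_1r_2=r_3r_4}\ \prod_{j=1}^4b(r_j)\,r_j^{k-1}
$$
converges absolutely for $0<\Re k<1/2$, as does the series for $\E|\ZZ|^2$. So
$Q$ is analytic.

Now let $1/4\le k<1/2$. Let $\ZZ_y$ be the conditional expectation of $\ZZ$ given
the $\XX(p)$ with $p>y$. Its terms with $c=1$ add up to $\zeta_y$, and
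$\ZZ_y-\zeta_y$ is majorized by $2\zeta_y(\mathcal E_y-1)$. Positivity of the
coefficients, followed by a comparison of Euler factors, gives
$$
\|\zeta_y\|_4^4+\|\zeta_y(\mathcal E_y-1)\|_4^4\le\|\zeta_y\mathcal E_y\|_4^4
=\|\zeta_y\|_4^4\prod_{p>y}\big(1+O(p^{-3/2})\big),
$$
with an absolute implied constant. For a large absolute $y$ we conclude that
$\|\ZZ\|_4\ge\|\ZZ_y\|_4\ge\frac12\|\zeta_y\|_4$. As $k\to1/2$,
$$
\|\zeta_y\|_4^4\ge\prod_{p>y}\big(1+4p^{2k-2}\big)\gg(1-2k)^{-4},
$$
while $\E|\ZZ|^2\ll(1-2k)^{-1}$ by \eqref{sum C}, both with absolute constants.
So $Q(k)\to\infty$. This completes the proof of Theorem~\ref{thm:beyond}. \qed

\section{Conclusion}

In the range of Theorem~\ref{thm:beyond}, the limit depends on the window only
through the factor $\fh(1/\theta)$. The fluctuations come from the geodesics of
length $2\log T+O(1)$, and the longer ones that we can control are negligible.

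Our method stops at length $(2+\delta)\log T$, so the following is a conjecture
and not a consequence of the theorems. Suppose that the still longer geodesics
are negligible too, as they would be if GUE statistics took over at long times.
Then the sharp remainder
$$
\pi\log T\,\Big(\frac\pi\tau\Big)^{1/2-k}
\Big(\#\{j:0\le r_j\le\tau\}-\frac{\tau^2}{12}\Big)
$$
should have the limiting distribution $Z_k$. For all but countably many weak
fields, this would give a chaotic system whose counting function has
non-Gaussian fluctuations, contrary to the proposal of \cite{ABS}.

The constants $1/100$ and $1/125$ come mainly from Lemma~\ref{lem:one} and have
not been optimized. We do not know the largest field for which the exponent
$1-2k$ remains correct.

\end{document}
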